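\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.55cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Dih}{\operatorname{Dih}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}

\title{Structure and Sharp Stability for Abelian Covers of Groups with Bounded Noncommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

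\begin{abstract}
Let $\omega(G)$ be the maximum number of pairwise noncommuting elements of a group $G$, and let $a(G)$ be the minimum number of abelian subgroups covering $G$. Lecomte recently found the maximum of $a(G)$ subject to $\omega(G)\le n$; it has order $2^{n/2}$. We describe the groups below this maximum. Every group with $\omega(G)\le n$ is a central product $EK$ with $|E'|\le3$ and $[K:Z(K)]\le2^{O(\sqrt n)}$, and the order $\sqrt n$ is optimal. For large $n$ we deduce the exact maximum of $a(G)$ among groups with $|G'|>2$; it has order $2^{n/6}$. The positive exponential growth rates of $a(G)$ form a sequence
\[
\tfrac12,\ \tfrac16,\ \tfrac18,\ \tfrac1{10},\ \tfrac1{12},\ \tfrac1{14},\ \ldots
\]
tending to zero. For groups of odd order the maximum is only $2^{n^{1/2+o(1)}}$. This last result rests on a construction of nearly quadratic noncommuting sets in extraspecial $3$-groups.
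\end{abstract}

\section{Introduction}

Call a subset of a group $G$ a \emph{clique} if no two of its elements commute, and write $\omega(G)$ for the maximum size of a clique. Write $a(G)$ for the minimum size of a cover of $G$ by abelian subgroups. Erd\H{o}s \cite{Erdos} asked for the growth of
\[
h(n)=\sup\{a(G):\omega(G)\le n\}.
\]
For nonabelian $G$, the two parameters are the clique number and the chromatic number of the noncommuting graph \cite{FLM}. B.~H. Neumann \cite{Neumann} showed that $[G:Z(G)]$ is finite whenever $\omega(G)$ is, and Pyber \cite{Pyber} bounded this index exponentially in $\omega(G)$. The exponential lower bound for $h(n)$, due to Isaacs (see \cite{Bertram}), comes from extraspecial $2$-groups.

Lecomte \cite{L1} identified the base of the exponential by proving
\[
\log_2h(n)=\frac n2+O\bigl(\sqrt n\,(\log n)^3\bigr).
\]
He then obtained $h(n)=2^{\lfloor(n-1)/2\rfloor}+1$ for $n\ge63$ \cite{L2}, the exact maximum of the central index \cite{L3}, and the value of $h(n)$ for every $n$ \cite{L4}. For $n\ge9$ the maximizers are isoclinic to extraspecial $2$-groups. In particular, they have $|G'|=2$.

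These theorems settle the maximum. We ask how large $a(G)$ can be for all other groups, and what forces it to be exponential at all. The odd-prime estimates in \cite{L1,L2,L3,L4} use cliques whose size is linear in the dimension of a symplectic space, as do the constructions in \cite{Chin,SY}. They therefore give exponential bounds, such as $3^{n/4+o(n)}$ for $3$-groups \cite[Theorem 6.1]{L1}.

We show that exponential growth has a single source, namely one extraspecial $2$-group occurring, up to isoclinism, as a central factor. This has exact consequences. If $n=6m+r$ is large, with $3\le r\le8$, then
\begin{equation}\label{eq:second}
\max\{a(G):\omega(G)\le n,\ |G'|>2\}=
\begin{cases}
3\cdot2^m+3,&r=3,4,\\
5\cdot2^m+1,&r=5,\\
6\cdot2^m,&r=6,7,8.
\end{cases}
\end{equation}
A group with $|G'|=2$ has $\omega(G)=2s+1$ and $a(G)=2^s+1$ for some $s$. Thus \eqref{eq:second} contains the main theorem of \cite{L1} and, for large $n$, the exact formula and rigidity theorem of \cite{L2,L4}. It shows that rigidity persists down to the order of the cube root of $h(n)$, and no further. We also describe the lower exponential rates, and show that groups of odd order have no exponential growth.

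The proof begins with cliques of polynomial size. Commutators that are sufficiently nondegenerate, with values in a central subgroup $D$, support cliques of size about $t^{\log_2|D|}$ on $t$ generators. A descent on the derived subgroup therefore reaches $|D|\le3$ at the cost of an index $2^{O(\sqrt n)}$. The symplectic part that survives splits off as a central factor, and its clique number multiplies that of $G/D$. When $|D|=3$, a new recursive construction of skew-symmetric matrices over $\F_3$ shows that this factor is small as well. The construction meets the bound of Blokhuis and Moorhouse \cite{BM} up to a power of a logarithm. From Lecomte's papers we take the use of bounded conjugacy classes, of scalar commutator forms, and of products of cliques in commuting subgroups.

\section{Statements and finite reduction}

This section states the four theorems and explains why it is enough to prove them for finite groups. Logarithms are binary unless a base is shown, $n\ge2$, and implied constants are absolute unless indicated. Put $\zeta(G)=[G:Z(G)]$, so that $\omega(G)\le a(G)\le\zeta(G)$. No group has $\omega(G)=2$, since a noncommuting pair $x,y$ extends by $xy$. We write $E_m$ and $X_m$ for extraspecial groups of orders $2^{1+2m}$ and $3^{1+2m}$.

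\begin{theorem}[Decomposition]\label{thm:structure}
Every group $G$ with $\omega(G)\le n$ has subgroups $E$ and $K$ such that
\[
G=EK,\qquad[E,K]=1,\qquad E'\le Z(G),\qquad|E'|\le3,\qquad\log\zeta(K)=O(\sqrt n).
\]
If $|E'|=3$, then $\log\zeta(E)=O(\sqrt n\,(\log n)^{3/2})$. The bound $O(\sqrt n)$ cannot be replaced by $o(\sqrt n)$.
\end{theorem}

\begin{theorem}[Sharp stability]\label{thm:stability}
There is an absolute constant $c_1$ with the following property. If $\omega(G)=n<\infty$ and $a(G)>c_12^{n/8}$, then for some $m\ge1$ the parameters of $G$ form a row of the table
\[
\begin{array}{c|c|c|c}
|G'|&\omega(G)&a(G)&\zeta(G)\\ \hline
2&2m+1&2^m+1&2^{2m}\\
4&6m+3&3\cdot2^m+3&2^{2m+2}\\
4&6m+5&5\cdot2^m+1&2^{2m+3}\\
4&6m+6&6\cdot2^m&2^{2m+4}
\end{array}
\]
Every row occurs for every $m\ge1$, and the threshold cannot be replaced by $o(2^{n/8})$. Consequently \eqref{eq:second} holds for all sufficiently large $n$.
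\end{theorem}

To go below $2^{n/8}$, define the \emph{level} of $G$ and the corresponding extremal functions by
\begin{align*}
\ell(G)&=\min\{\omega(G/D):D\le G'\cap Z(G),\ |D|\le2\},\\
h_k(n)&=\sup\{a(G):\omega(G)\le n,\ \ell(G)\ge k\}.
\end{align*}
The level is $1$ if $|G'|\le2$ and is at least $3$ otherwise. Hence $h_1=h$, and $h_2=h_3$ is the function in \eqref{eq:second}.

\begin{theorem}[Higher levels]\label{thm:levels}
There is an absolute constant $c_2>0$ such that
\[
\log h_k(n)=\frac n{2k}+O(k)\qquad\text{whenever}\quad3\le k\le\frac{c_2\sqrt n}{(\log n)^{3/2}}.
\]
\end{theorem}

Let $h_{\rm odd}(n)$ be the maximum of $a(G)$ over finite groups of odd order with $\omega(G)\le n$. Let $\mu(n)$ be the largest $m$ with $\omega(X_m)\le n$, or $0$ if there is none.

\begin{theorem}[Odd order]\label{thm:odd}
We have
\[
\log_3h_{\rm odd}(n)=\mu(n)+O(n^{4/9}),\qquad
\sqrt{n/2}-2\le\mu(n)\le O\bigl(\sqrt n\,(\log n)^{3/2}\bigr).
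\]
In particular $h_{\rm odd}(n)=2^{n^{1/2+o(1)}}$, and extraspecial $3$-groups attain $\log h_{\rm odd}(n)$ asymptotically.
\end{theorem}

A group $G$ with $\omega(G)<\infty$ is isoclinic to a finite group $H$ with the same values of $\omega$ and $a$ \cite[Lemma 2.1]{L1}. The isoclinism identifies $G/Z(G)$ with $H/Z(H)$, $G'$ with $H'$, and $G'\cap Z(G)$ with $H'\cap Z(H)$, compatibly with commutators. It therefore preserves $\zeta$, $\ell$ and the order of the derived subgroup. It also transports the decomposition in Theorem~\ref{thm:structure}, once both factors have been multiplied by the centre. From now on all groups are finite.

\section{Global index estimates}

We quote three general bounds, and then record two elementary ways of controlling the index of the centre.

\begin{lemma}[Known bounds]\label{lem:known}
Let $\omega(G)\le n$. Every conjugacy class of $G$ has size at most $B=(2n+1)^2$, and
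\[
\log|G'|=O((\log n)^2),\qquad\log\zeta(G)=O(n).
\]
\end{lemma}

\begin{proof}
The bounds on class sizes and on $\zeta(G)$ are Lemma 3.1 and the main theorem of \cite{Pyber}. Neumann and Vaughan-Lee \cite{NVL} proved that $|G'|\le B^{(3+5\log B)/2}$ when all classes have size at most $B$. See also \cite[Section 3]{L1}.
\end{proof}

\begin{lemma}[From an abelian subgroup to the centre]\label{lem:abelian}
If $\omega(G)\le n$ and $A\le G$ is abelian, then $\log\zeta(G)\le(1+\log B)\log[G:A]$.
\end{lemma}

\begin{proof}
The group $G$ is generated by $A$ and $s\le\log[G:A]$ further elements. Their common centralizer in $A$ lies in $Z(G)$ and has index at most $B^s$ in $A$.
\end{proof}

\begin{lemma}[Central pairing]\label{lem:pairing}
Let $D\le Z(G)$ be cyclic, and define $C$ by $C/D=Z(G/D)$. Commutation embeds $Z(C)/Z(G)$ in $\Hom(G/C,D)$. Hence
\[
[Z(C):Z(G)]\le\zeta(G/D),\qquad\zeta(G)\le\zeta(G/D)^2\,\zeta(C).
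\]
\end{lemma}

\begin{proof}
Since $[C,G]\le D\le Z(G)$, the commutator map $C\times G\to D$ is a homomorphism in each variable. For $y\in Z(C)$ the homomorphism $[y,\cdot\,]$ kills $C$, and it is trivial exactly when $y\in Z(G)$. As $D$ is cyclic, $|\Hom(G/C,D)|\le[G:C]=\zeta(G/D)$.
\end{proof}

\section{Alternating forms with large cliques}

This section contains the linear algebra. After recalling the standard facts on symplectic spaces, we construct cliques whose size is a power of the dimension. A clique for an alternating form is a set of pairwise nonorthogonal vectors. The letters $I$ and $J$ denote identity and all-one matrices. An alternating matrix of rank at most $2m$ over $\F_p$ is the Gram matrix of a family of vectors in the symplectic space $\F_p^{2m}$, as one sees by factoring out its radical.

Suppose that $E'\le D\le Z(E)$, where $|D|=p$ is prime. Then $[x^p,y]=[x,y]^p=1$, so commutation makes $E/Z(E)$ a symplectic space over $\F_p$. Cliques correspond to cliques, and abelian subgroups containing $Z(E)$ correspond to isotropic subspaces. The next lemma therefore applies to such groups. It is classical; see \cite{Bertram,BM} and \cite[Section 4]{L1}.

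\begin{lemma}[Symplectic spaces]\label{lem:symplectic}
Let $V$ be a symplectic space of dimension $2m\ge2$ over $\F_p$.
\begin{enumerate}
\item[(i)] The least number of isotropic subspaces covering $V$ is $p^m+1$. Any given Lagrangian belongs to a cover of that size.
\item[(ii)] Every clique has size at most $\binom{2m+p-2}{p-1}+1$.
\item[(iii)] If $p=2$, the clique number is $2m+1$, every nonzero vector lies in a maximum clique, and every clique of even size is linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
An isotropic subspace has at most $p^m-1$ nonzero vectors, which gives the lower bound in (i). In the model $V=\F_{p^m}^2$ with form $\Tr(xy'-x'y)$, the $p^m+1$ lines over $\F_{p^m}$ are Lagrangians covering $V$. The symplectic group is transitive on Lagrangians.

For (ii), raise every entry of the Gram matrix of an $N$-clique to the power $p-1$. The result is $J-I$, of rank at least $N-1$. Its rows are evaluations of homogeneous polynomials of degree $p-1$ in $2m$ variables, so its rank is at most $\binom{2m+p-2}{p-1}$.

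Over $\F_2$, the matrix $J-I$ is alternating. It is nonsingular when its size is even, and has rank $2m$ when its size is $2m+1$. Together with (ii) and transitivity on nonzero vectors, this proves (iii).
\end{proof}

\begin{definition}
For a nontrivial finite abelian group $D$, let $\tau(D,N)$ be the least $t$ such that some alternating biadditive map $\Z^t\times\Z^t\to D$ has a clique of size $N$.
\end{definition}

The function $\tau(D,N)$ is nondecreasing in $N$. For the cyclic group $C_p$, it is the least rank of an alternating $N\times N$ matrix over $\F_p$ with no zero entry off the diagonal.

The matrix in the next proof comes from the twisted tensor embedding of a projective line, a known source of partial ovoids in finite geometry; see \cite{Cossidente,CDPS}.

\begin{lemma}[Norm cliques]\label{lem:norm}
If $|D|=d\ge2$, then $\tau(D,N)\le4(\log d)\,N^{1/\log d}$.
\end{lemma}

\begin{proof}
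Let $s$ be odd and $p$ prime. Consider the matrix over $\F_p$, indexed by $x,y\in\F_{p^s}$, with entries
\[
\Nm_{\F_{p^s}/\F_p}(x-y)=\prod_{i=0}^{s-1}\bigl(x^{p^i}-y^{p^i}\bigr).
\]
It is alternating and vanishes only on the diagonal. Expanding the product writes it as a sum of $2^s$ matrices of rank one over $\F_{p^s}$. Rank is unchanged by field extension, so $\tau(C_p,p^s)\le2^s$.

Next, for a proper nontrivial subgroup $D_1$ of $D$,
\[
\tau(D,N_1N_2)\le\tau(D/D_1,N_1)+\tau(D_1,N_2).
\]
Indeed, lift an optimal $(D/D_1)$-valued map to an alternating $D$-valued map, by lifting its matrix entries above the diagonal. Take its orthogonal sum with an optimal $D_1$-valued map, and take the Cartesian product of the two cliques. Two points with different first coordinates have nonzero pairing modulo $D_1$. Two distinct points with the same first coordinate have the pairing of their second coordinates, which is nonzero.

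A composition series of $D$ now gives $\tau(D,d^s)\le2^s\log d$. Choose the least odd $s\ge1$ with $2^s\ge N^{1/\log d}$. Then $d^s\ge N$ and $2^s\le4N^{1/\log d}$.
\end{proof}

\subsection{The ternary construction}

For $D=C_3$, Lemma~\ref{lem:norm} gives the exponent $1/\log3=0.63\ldots$, while Lemma~\ref{lem:symplectic}(ii) allows $1/2$. We show that $1/2$ is correct. As with weak polynomial representations of Boolean functions \cite{BBR}, the saving comes from prescribing only where an expression vanishes.

\begin{lemma}[Cubing]\label{lem:cube}
For every $N\ge2$, we have $\tau(C_3,N^3)\le5N\,\tau(C_3,N)$.
\end{lemma}

\begin{proof}
Let $M$ be an alternating $N\times N$ matrix over $\F_3$ of rank $\rho$, with no zero entry off the diagonal. For $u,v\in\{1,\ldots,N\}^3$, put $x_i=M_{u_iv_i}$. Put $\delta_i=1$ if $u_i=v_i$ and $\delta_i=0$ otherwise, so that $x_i=0$ exactly when $\delta_i=1$. Define
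\[
F(u,v)=x_1\delta_2+x_1\delta_3+x_2\delta_1+x_3\delta_1+x_3(\delta_2-1).
\]
The matrix $F$ is alternating. Its entries off the diagonal are given by
\[
\begin{array}{c|ccccccc}
\{i:u_i\ne v_i\}&\{1\}&\{2\}&\{3\}&\{1,2\}&\{1,3\}&\{2,3\}&\{1,2,3\}\\ \hline
F(u,v)&2x_1&x_2&x_3&x_1&x_1&x_2&-x_3
\end{array}
\]
and none is zero. Each of the five summands is a Kronecker product, in some order, of $M$, of $J$, and of either $I$ or $I-J$. It therefore has rank at most $N\rho$.
\end{proof}

\begin{proposition}[Nearly quadratic ternary cliques]\label{prop:ternary}
We have
\[
\sqrt{n/2}-2\le\mu(n)\le O\bigl(\sqrt n\,(\log n)^{3/2}\bigr).
\]
\end{proposition}

\begin{proof}
Put $g(N)=\sqrt N(\log N)^{3/2}$ and $N_1=\lceil N^{1/3}\rceil$. As $N\to\infty$,
\[
\frac{5N_1\,g(N_1)}{g(N)}\longrightarrow\frac5{3^{3/2}}<1.
\]
Choose $N_0\ge3$ so that this ratio is at most $1$ for $N\ge N_0$. Choose $c$ with $\tau(C_3,N)\le c\,g(N)$ for $2\le N<N_0$. For $N\ge N_0$, Lemma~\ref{lem:cube} and induction give
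\[
\tau(C_3,N)\le5N_1\,\tau(C_3,N_1)\le c\,g(N).
\]
If $2m\ge\tau(C_3,n+1)$, then $\omega(X_m)>n$. This proves the upper bound. The lower bound follows from Lemma~\ref{lem:symplectic}(ii), which gives $\omega(X_m)\le2m^2+m+1\le2(m+1)^2$.
\end{proof}

\section{Descent on the derived subgroup}

We now transfer these cliques to groups. If every scalar commutator form is far from degenerate, then any prescribed alternating map of moderate dimension can be realized by commutators. A bound on $\omega(G)$ therefore provides a form with a large radical, and passing to that radical shrinks the derived subgroup.

\begin{lemma}[A large radical]\label{lem:radical}
Let $\omega(A)\le n$ and $A'\le D\le Z(A)$, where $d=|D|\ge2$. For a character $\chi:D\to\mathbb C^\times$ put
\[
R_\chi=\{x\in A:\chi([x,y])=1\text{ for all }y\in A\}.
\]
Then some $\chi\ne1$ satisfies $\log[A:R_\chi]\le8(\log d)^2(n+1)^{1/\log d}$.
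\end{lemma}

\begin{proof}
Put $t=\tau(D,n+1)$. Let $b$ be an alternating $D$-valued map on $\Z^t$ with a clique of size $n+1$, and let $(b_{ij})$ be its matrix. By Lemma~\ref{lem:norm}, it suffices to find $\chi\ne1$ with $[A:R_\chi]\le d^{2t}$. Suppose there is none.

We choose $x_1,\ldots,x_t\in A$ successively so that $[x_i,x_j]=b_{ij}$ and each homomorphism
\[
\Phi_s:A\longrightarrow D^s,\qquad y\longmapsto([x_1,y],\ldots,[x_s,y])
\]
is onto. Assume that $x_1,\ldots,x_s$ have been chosen, with $0\le s<t$. Since $\Phi_s$ is onto, exactly $|A|d^{-s}$ elements $x$ satisfy $[x_i,x]=b_{i,s+1}$ for all $i\le s$.

If the choice $x_{s+1}=x$ does not make $\Phi_{s+1}$ onto, there are characters $\chi_1,\ldots,\chi_s,\chi$ of $D$, not all trivial, such that
\[
\chi([x,y])\prod_{i\le s}\chi_i([x_i,y])=1\qquad\text{for all }y\in A.
\]
Surjectivity of $\Phi_s$ forces $\chi\ne1$. For fixed characters, the solutions $x$ form a coset of $R_\chi$ or the empty set. The number of unsuitable $x$ is therefore less than $d^{s+1}|A|d^{-2t}\le|A|d^{-s}$, so the construction can continue.

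For $v\in\Z^t$ put $x(v)=x_1^{v_1}\cdots x_t^{v_t}$. Commutators in $A$ are central, so $[x(v),x(w)]=b(v,w)$. Hence $A$ has a clique of size $n+1$, a contradiction.
\end{proof}

\begin{proposition}[Descent]\label{prop:descent}
Let $\omega(G)\le n$ and let $d\ge2$ be an integer. There is a subgroup $D\le G'\cap Z(G)$ with $|D|<d$ and
\[
\log\zeta(G/D)=O\bigl(n^{1/\log d}(\log n)^7\bigr).
\]
For $d=5$ this bound is $O(n^{4/9})$.
\end{proposition}

\begin{proof}
Put $L=\log|G'|=O((\log n)^2)$. Start with $A=G$, and repeat the following steps for as long as one of them applies.

If $A'\not\le Z(G)$, choose $g\in G$ not centralizing $A'$ and replace $A$ by $C_A(g)$. This subgroup has index at most $B$ in $A$, and its derived subgroup lies in $C_{A'}(g)<A'$.

If $A'\le Z(G)$ and $|A'|\ge d$, apply Lemma~\ref{lem:radical} with the central subgroup $A'$ and replace $A$ by $R_\chi$. The logarithm of the index is at most $8L^2(n+1)^{1/\log d}$, and the new derived subgroup lies in $\ker\chi<A'$.

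Each step at least halves $|A'|$, so there are at most $L$ steps. At the end, $D=A'$ is central in $G$, has order less than $d$, and
\[
\log[G:A]=O\bigl(n^{1/\log d}(\log n)^6\bigr).
\]
Apply Lemma~\ref{lem:abelian} to the abelian subgroup $A/D$ of $G/D$. Finally, $1/\log5<4/9$ because $5^4>2^9$.
\end{proof}

Treating the last step separately removes the logarithmic loss.

\begin{proposition}[Reduction to order at most three]\label{prop:three}
Let $\omega(G)\le n$. There is a subgroup $D\le G'\cap Z(G)$ with $|D|\le3$ and $\log\zeta(G/D)=O(\sqrt n)$. If $|D|\ne2$, then $\log\zeta(G)=O(\sqrt n\,(\log n)^{3/2})$.
\end{proposition}

\begin{proof}
Let $D_0$ be given by Proposition~\ref{prop:descent} with $d=5$. If $|D_0|\le3$, take $D=D_0$. If $|D_0|=4$, put $C_0/D_0=Z(G/D_0)$. Lemma~\ref{lem:radical}, applied to $C_0$ and $D_0$, gives $\chi\ne1$ with $\log[C_0:R_\chi]\le32\sqrt{n+1}$. Take $D=\ker\chi$. Then $|D|\le2$, the group $D_0/D$ is cyclic, and $R_\chi/D=Z(C_0/D)$. Lemma~\ref{lem:pairing}, applied to $G/D$ and $D_0/D$, yields
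\[
\zeta(G/D)\le\zeta(G/D_0)^2\,[C_0:R_\chi]\le2^{O(\sqrt n)}.
\]

The last assertion is clear if $D=1$. If $|D|=3$ and $C/D=Z(G/D)$, then $C/Z(C)$ is a ternary symplectic space with clique number at most $n$. Thus $\zeta(C)\le3^{2\mu(n)}$, and we apply Lemma~\ref{lem:pairing} and Proposition~\ref{prop:ternary}.
\end{proof}

\subsection{Splitting off the symplectic factor}

The factorization below adapts the classical argument for extraspecial subgroups \cite[Section 5.4]{Gorenstein}. The product of cliques is the mechanism of \cite[Lemma 5.7]{L1} and \cite[Section 3]{L2}.

\begin{lemma}[Splitting]\label{lem:split}
Let $D\le Z(G)$ have prime order $p$. Put $Q=G/D$, $C/D=Z(Q)$ and $\zeta(C)=p^{2m}$. There are subgroups $E,K$ with
\[
G=EK,\qquad[E,K]=1,\qquad C=EZ(C),\qquad Z(K)=Z(G),\qquad\zeta(K)\le\zeta(Q)^2.
\]
In particular $E'\le D$ and $\zeta(E)=p^{2m}$. Moreover,
\begin{equation}\label{eq:split}
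\omega(G)\ge\omega(E)\,\omega(Q),\qquad p^m\le a(G)\le(p^m+1)\,\zeta(Q)^2.
\end{equation}
\end{lemma}

\begin{proof}
Lift a basis of the symplectic space $C/Z(C)$ to $e_1,\ldots,e_{2m}$. Let $E$ be the subgroup they generate, and put $K=C_G(E)$. The map $g\mapsto([e_i,g])_i$ is a homomorphism $G\to D^{2m}$ with kernel $K$. By nondegeneracy, its restriction to $E$ is onto. Hence $G=EK$, and it follows that $Z(K)=Z(G)$. Since $C=EZ(C)$, we have $K\cap C=Z(C)$, so $[K:Z(C)]=[G:C]=\zeta(Q)$. Lemma~\ref{lem:pairing} now gives $\zeta(K)\le\zeta(Q)^2$.

Let $S$ be a maximum clique of $E$. As $G=CK$, some $T\subseteq K$ maps bijectively onto a maximum clique of $Q$. For $s,s'\in S$ and $t,t'\in T$ we have $[st,s't']=[s,s'][t,t']$. This lies outside $D$ if $t\ne t'$, and is nontrivial if $t=t'$ and $s\ne s'$. The clique bound follows. Finally, $a(E)\le a(G)\le a(E)a(K)\le a(E)\zeta(K)$, and $p^m\le a(E)\le p^m+1$ by Lemma~\ref{lem:symplectic}.
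\end{proof}

\begin{corollary}[Large covering numbers]\label{cor:large}
There are absolute constants $c_3,c_4\ge1$ with the following property. If $\omega(G)\le n$ and $\log a(G)>c_3\sqrt n\,(\log n)^{3/2}$, then some $D\le G'\cap Z(G)$ of order two satisfies
\[
\log a(G)\le\frac n{2k}+c_4k\qquad\text{for every }1\le k\le\omega(G/D).
\]
\end{corollary}

\begin{proof}
Take $D$ from Proposition~\ref{prop:three}. Since $a(G)\le\zeta(G)$, we have $|D|=2$ if $c_3$ is large. Put $j=\omega(G/D)$. By \eqref{eq:split}, $(2m+1)j\le n$ and
\[
\log a(G)\le\frac n{2j}+1+2\log\zeta(G/D).
\]
If $j>\sqrt n$, the right side is $O(\sqrt n)$, contrary to the hypothesis for large $c_3$. Thus $j\le\sqrt n$. Lemma~\ref{lem:known} bounds the right side by $n/(2j)+c_4j$, with $c_4$ independent of $c_3$. This expression is convex in $j$, so for $k\le j\le\sqrt n$ it is at most
\[
\max\Bigl\{\frac n{2k}+c_4k,\ \Bigl(c_4+\frac12\Bigr)\sqrt n\Bigr\}.
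\]
For large $c_3$ the second term is less than $\log a(G)$.
\end{proof}

\section{Quotients with clique number three}

Corollary~\ref{cor:large} shows that the second exponential rate comes from the case $\omega(G/D)=3$. Here both parameters can be computed exactly. We keep the notation of Lemma~\ref{lem:split}.

\begin{proposition}[Exact parameters]\label{prop:exact}
Suppose that $D\le G'\cap Z(G)$ has order two, $\omega(G/D)=3$ and $m\ge1$. Then the parameters of $G$ form one of the last three rows in Theorem~\ref{thm:stability}. Each of these rows occurs.
\end{proposition}

\begin{proof}
A group with clique number three has central quotient $C_2^2$; see, for example, \cite[Theorem 1.2]{L3}. Thus $G/C\cong C_2^2$ and $|Q'|=2$, so $|G'|=4$. Choose $g_1,g_2,g_3\in K$ representing the nontrivial cosets of $C$. Elements of two different cosets $g_iC$ never commute, since they do not commute modulo $D$. The group $M_i=\langle C,g_i\rangle$ has derived subgroup $D$, so $W_i=M_i/Z(M_i)$ is a binary symplectic space.

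Put $Y=Z(C)$ and $V=C/Y\cong E/Z(E)$. Call $i$ \emph{active} if $g_i$ does not centralize $Y$, and let $e$ be the number of active indices. By Lemma~\ref{lem:pairing}, $Y/Z(G)$ is a subgroup of $\Hom(C_2^2,D)$. According as its order is $1$, $2$ or $4$, we have
\[
e=0,\ 2,\ 3\qquad\text{and}\qquad\zeta(G)=2^{2m+2},\ 2^{2m+3},\ 2^{2m+4}.
\]
A homomorphism $C_2^2\to D$ is not injective, and hence
\begin{equation}\label{eq:kill}
\text{each element of $Y$ commutes with some $g_i$, and so lies in some $Z(M_i)$.}
\end{equation}

\emph{The three cosets.} If $i$ is not active, then $g_i\in Z(M_i)$, and $g_iC$ maps onto $W_i=V$. By Lemma~\ref{lem:symplectic}, the largest clique in $g_iC$ has size $2m+1$. The least number of abelian subgroups covering $g_iC$ is $2^m+1$, and that many cover all of $M_i$.

If $i$ is active, choose $y_i\in Y$ not commuting with $g_i$. The subgroup $C_Y(g_i)$ has index two in $Y$ and is central in $M_i$. Therefore $W_i=V\perp\langle g_i,y_i\rangle$ has dimension $2m+2$, and $C$ is the full preimage of $y_i^\perp$. A clique outside $y_i^\perp$ extends by $y_i$, and $y_i$ lies in a clique of the maximum size $2m+3$. So the largest clique in $g_iC$ has size $2m+2$.

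Still with $i$ active, an isotropic subspace contains at most $2^m$ of the $2^{2m+1}$ vectors outside $y_i^\perp$. Covering $g_iC$ thus needs at least $2^{m+1}$ abelian subgroups. For any Lagrangian $L_i$ of $V$, take a cover of $W_i$ by $2^{m+1}+1$ Lagrangians, one of which is $L_i\oplus\langle y_i\rangle$. The preimages of the other members form a family $\mathcal A_i$ of $2^{m+1}$ abelian subgroups. This family covers $g_iC$, the centre $Z(M_i)$, and every element of $C$ whose image in $V$ lies outside $L_i$.

\emph{The covering number.} An abelian subgroup meets at most one of the cosets $g_iC$, so
\[
a(G)\ge(3-e)(2^m+1)+e\,2^{m+1}.
\]
If $e<3$, equality holds because the cover for an inactive index also covers $C$. If $e=3$, choose $L_1\cap L_2=0$. Then $\mathcal A_1\cup\mathcal A_2$ covers $C\setminus Y$, and the three families together cover $Y$ by \eqref{eq:kill}. Equality holds again. The resulting values are $3\cdot2^m+3$, $5\cdot2^m+1$ and $6\cdot2^m$.

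\emph{The clique number.} The largest clique disjoint from $C$ has size $6m+3+e$. Suppose that $S$ is a larger clique, and put $S_0=S\cap C\ne\varnothing$ and $S_i=S\cap g_iC$. Summing the inequalities $|S_0|+|S_i|\le\omega(M_i)$ gives
\[
|S|+2|S_0|\le6m+3+2e.
\]
This forces $e=3$, $S_0=\{x\}$ for some $x$, and $|S_i|=2m+2$ for every $i$. By Lemma~\ref{lem:symplectic}(iii), $S_i$ is a basis of $W_i$. Both $x$ and $y_i$ pair nontrivially with each member of this basis, so they have the same image in $W_i$. Hence $x\in Y$ and $x$ commutes with no $g_i$, contradicting \eqref{eq:kill}. Thus $\omega(G)=6m+3+e$.

\emph{Examples.} Write $\Dih_t$ for the dihedral group of order $t$. Let $K_0$ be one of
\[
C_2\times\Dih_8,\qquad\Dih_{16},\qquad\mathrm{UT}_3(\Z/4\Z).
\]
Let $D$ be the factor $C_2$ in the first case, and the unique central subgroup of order two in the others. In each case the preimage $Y_0$ of $Z(K_0/D)$ is abelian of index four. It is, respectively, the centre, the cyclic subgroup of order four, and the subgroup of matrices with even entries just above the diagonal. Form the central product $G$ of $E_m$ and $K_0$, identifying $Z(E_m)$ with $D$. Then $\omega(G/D)=3$, $C=E_mY_0$ and $Y=Y_0$, and $[Y:Z(G)]$ is $1$, $2$ and $4$, respectively.
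\end{proof}

\section{Completion of the proofs}

It remains to assemble these results and to supply the examples showing sharpness. We use two observations about direct products. For every group $Q$,
\begin{equation}\label{eq:product}
(2m+1)\,\omega(Q)\le\omega(E_m\times Q)\le(2m+1)\,a(Q).
\end{equation}
The first inequality comes from a product of cliques, and the second from covering $E_m\times Q$ by subgroups $E_m\times A$ with $A$ abelian. Also, a central subgroup $D$ of order at most two meets at least one direct factor trivially. So $(E_m\times Q)/D$ contains a copy of $E_m$ or of $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Take $D$ from Proposition~\ref{prop:three}. If $D=1$, put $E=1$ and $K=G$. Otherwise apply Lemma~\ref{lem:split}. If $|E'|=3$, then $\zeta(E)\le3^{2\mu(n)}$, and Proposition~\ref{prop:ternary} gives the stated bound.

For sharpness, take $G=E_m\times E_m$. A clique of $G$ gives two binary Gram matrices $M_1,M_2$ of rank at most $2m$. The entrywise product of $J+M_1$ and $J+M_2$ is $I$, and comparing ranks shows that $\omega(G)\le(2m+1)^2$. In any decomposition as in the theorem, $|E'|\le2$ and $E/E'$ is central in $G/E'$. Therefore $\zeta(K)\ge\zeta(G/E')\ge\zeta(E_m)=2^{2m}$.
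\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Choose $n_0$ such that $n/8\ge c_3\sqrt n(\log n)^{3/2}$ for $n\ge n_0$, and put $c_1=\max\{h(n_0),2^{4c_4},32\}$. If $a(G)>c_12^{n/8}$, then $n>n_0$ and Corollary~\ref{cor:large} applies. Its inequality fails for $k=4$, so $\omega(G/D)$ is $1$ or $3$. In the first case $G'=D$, and Lemma~\ref{lem:symplectic} gives the first row, which is realized by $E_m$. In the second case \eqref{eq:split} gives $32<a(G)\le16(2^m+1)$. Hence $m\ge1$, and Proposition~\ref{prop:exact} applies.

The group $E_m\times S_3$ has derived subgroup of order six, clique number $8m+4$ by \eqref{eq:product}, and covering number greater than $2^m$. So the order of the threshold is sharp.

Finally, list the last three rows, for all $m\ge1$, in increasing order of $\omega$. The values of $a$ increase along this list, and the last entry with $\omega\le n$ gives the right side of \eqref{eq:second}. For large $n$ that value exceeds $c_12^{n/8}$, which proves \eqref{eq:second}.
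\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:levels}]
Put $c_2=1/(2c_3)$, so that $c_3\sqrt n(\log n)^{3/2}\le n/(2k)$ in the stated range. If $\omega(G)\le n$ and $\ell(G)\ge k$, then either $\log a(G)\le n/(2k)$ or Corollary~\ref{cor:large} applies. This gives the upper bound.

For the lower bound, let $Q_k=\Dih_{4(k-1)}$. It is covered by its rotation subgroup and $k-1$ Klein four-groups, and one noncentral element from each of these forms a clique. Thus $\omega(Q_k)=a(Q_k)=k$. Put $m=\lfloor(n/k-1)/2\rfloor$ and $G=E_m\times Q_k$. Then $\omega(G)=(2m+1)k\le n$ and $a(G)>2^m$. Since $n\ge4k^2$, we have $2m+1\ge k$. Both factors therefore have clique number at least $k$, and so $\ell(G)\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
The bounds on $\mu(n)$ are Proposition~\ref{prop:ternary}, and extraspecial $3$-groups give $h_{\rm odd}(n)\ge3^{\mu(n)}$. Let $G$ have odd order and $\omega(G)\le n$. Proposition~\ref{prop:descent} with $d=5$ gives a central subgroup $D$ of order $1$ or $3$ with $\log\zeta(G/D)=O(n^{4/9})$. In either case
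\[
a(G)\le(3^{\mu(n)}+1)\,\zeta(G/D)^2,
\]
by $a(G)\le\zeta(G)$ or by \eqref{eq:split}.
\end{proof}

\section{Further consequences}

We finish with three corollaries. Lecomte \cite{L4} showed that, for $n\ge3$, the maximum of $a(G)$ is one more than the square root of the maximum of $\zeta(G)$. An approximate form of this identity holds for each individual group.

\begin{corollary}[Square-root law]\label{cor:root}
Let $\omega(G)\le n$, and let $\iota(G)$ be the least index of an abelian subgroup. Then $\log a(G)$ and $\log\iota(G)$ are both equal to $\frac12\log\zeta(G)+O(\sqrt n)$.
\end{corollary}

\begin{proof}
Take $E$ and $K$ from Theorem~\ref{thm:structure}. Then $\zeta(E)\le\zeta(G)\le\zeta(E)\zeta(K)$ and
\[
\sqrt{\zeta(E)}=\iota(E)\le\iota(G)\le a(G)\le\bigl(1+\sqrt{\zeta(E)}\bigr)\zeta(K).\qedhere
\]
\end{proof}

Let $\Sigma$ be the set of limits of $\log a(G_r)/\omega(G_r)$ along sequences of groups with $\omega(G_r)\to\infty$.

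\begin{corollary}[The exponential rates are discrete]\label{cor:spectrum}
For each finite group $Q$, the limit $\lambda(Q)=\lim_{m\to\infty}\omega(E_m\times Q)/(2m)$ exists, and
\[
\Sigma=\{0\}\cup\Bigl\{\frac1{2\lambda(Q)}:Q\text{ finite}\Bigr\}.
\]
The set $\Sigma$ contains $1/(2k)$ for every $k\ge3$, and its only accumulation point is $0$. Its six largest elements are $\frac12,\frac16,\frac18,\frac1{10},\frac1{12},\frac1{14}$.
\end{corollary}

\begin{proof}
Write $V_m=E_m/Z(E_m)$ and $f_Q(m)=\omega(E_m\times Q)$, and regard cliques as subsets of $V_m\times Q$. Decompose $V_{m+m'+1}=V_m\perp V_{m'}\perp\langle u,u'\rangle$. Translating a clique of $V_m\times Q$ by $u$ and a clique of $V_{m'}\times Q$ by $u'$ gives
\[
f_Q(m+m'+1)\ge f_Q(m)+f_Q(m').
\]
By Fekete's lemma and \eqref{eq:product}, $\lambda(Q)$ exists and lies between $\omega(Q)$ and $a(Q)$. The groups $E_m\times Q$ have limit $1/(2\lambda(Q))$, and the dihedral groups $Q_k$ have limit $0$.

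Conversely, consider a sequence with limit $\sigma>0$. We omit the index $r$. Eventually Corollary~\ref{cor:large} applies, and its inequality fails for a fixed $k>1/(2\sigma)$. So $Q=G/D$ has bounded clique number, and hence bounded central index. The function $f_Q$ depends only on the graph that commutation defines on the cosets of $Z(Q)$. After passing to a subsequence, it is independent of $r$. In Lemma~\ref{lem:split}, the number $t=\zeta(K)$ is bounded and $\log a(G)=m+O(1)$, so $m\to\infty$. To obtain $\sigma=1/(2\lambda(Q))$, it suffices to prove
\begin{equation}\label{eq:sandwich}
f_Q(m-t)\le\omega(G)\le f_Q(m+t).
\end{equation}

Let $T$ be a transversal for $Z(G)$ in $K$. Choose vectors $w_x\in V_t$, for $x\in T$, such that $\langle w_x,w_{x'}\rangle=1$ exactly when $[x,x']$ generates $D$. This is possible because these conditions define an alternating $t\times t$ matrix. Modulo $Z(G)$, every element of $G$ is $ex$ with $e\in E$ and $x\in T$. Write $\bar e\in V_m$ and $\bar x\in Q$ for the images. Then $ex$ and $e'x'$ commute exactly when $\bar x,\bar x'$ commute and
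\[
\langle\bar e,\bar e'\rangle+\langle w_x,w_{x'}\rangle=0.
\]
So $ex\mapsto(\bar e+w_x,\bar x)$ sends cliques of $G$ to cliques of $(V_m\perp V_t)\times Q$. In the other direction, write $V_m=V_{m-t}\perp V_t$. Send $(v,q)\in V_{m-t}\times Q$ to an element $ex$ with $\bar x\in qZ(Q)$ and $\bar e=v+w_x$. This also preserves cliques, proving \eqref{eq:sandwich}.

Since $\lambda(Q)\ge\omega(Q)$, and groups of bounded clique number give finitely many functions $f_Q$, the set $\Sigma$ has no positive accumulation point. We have $\lambda(Q_k)=k$ for $k\ge3$, and $\lambda(Q)=1$ for abelian $Q$. Finally, $h(k)=k$ for $3\le k\le6$ \cite[Theorem 1.1]{L4}, so $\lambda(Q)=\omega(Q)$ whenever $\omega(Q)\le6$. This identifies the six largest elements.
\end{proof}

\begin{corollary}[Larger primes]\label{cor:primes}
Fix a prime $p\ge5$. For large $n$, the maximum of $\log a(P)$ over $p$-groups with $\omega(P)\le n$ is $\Omega_p(n^{1/(p-1)})$ and $O_p(n^{1/\log p})$.
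\end{corollary}

\begin{proof}
Extraspecial groups give the lower bound, by Lemma~\ref{lem:symplectic}. Proposition~\ref{prop:descent} with $d=p^2$ gives a central subgroup $D$ of order at most $p$ with $\log\zeta(P/D)=O_p(n^{1/\log p})$. If $D=1$ we are done. Otherwise use \eqref{eq:split}, where $2m<\tau(C_p,n+1)=O_p(n^{1/\log p})$ by Lemma~\ref{lem:norm}.
\end{proof}

\begin{remark}[What is not determined]
We have not computed the point from which \eqref{eq:second} holds. Some restriction on $n$ is needed, since $\omega(X_2)=7$ and $a(X_2)=10$ \cite{L4}. We do not know whether the logarithmic factor in Theorem~\ref{thm:odd} can be removed. By that theorem, it can be removed exactly when $\F_3^{2m}$ has symplectic cliques of size $\Omega(m^2)$. The correct exponent in Corollary~\ref{cor:primes} is also left open.
\end{remark}

\end{document}
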